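\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=2.5cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\half}{\mathbf{\tfrac12}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On Wilson bases in the Zak domain: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}%
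\footnotetext{\emph{Key words and phrases.} Frame, Gabor system, orthonormal basis, Riesz basis, Wilson system, Zak transform}}

\begin{abstract}
Wilson systems are obtained from Gabor systems by combining elements whose frequencies are mirror images of one another. Bownik, Jakobsen, Lemvig and Okoudjou proved that, for suitably symmetric windows, a Gabor system of redundancy $2^k$ in $L^2(\R^d)$ is a frame exactly when its Wilson system is a Riesz basis, and that the two frame operators differ by the factor $2^k$. We give a short proof of their theorem in full generality. We show that the Zak transform of the Wilson system is always an orthonormal basis multiplied by one fixed nonnegative function. All parts of the theorem then follow from Parseval's identity.
\end{abstract}

\section{Introduction}\label{sec:intro}

Time-frequency analysis seeks to expand functions on $\R^d$ in building blocks that are concentrated near points of phase space. The standard building blocks come from a window $g\in L^2(\R^d)$ through translations and modulations,
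\[
T_\lambda g(x)=g(x-\lambda),\qquad M_\gamma g(x)=e^{2\pi i\ip{\gamma}{x}}g(x).
\]
Letting $\lambda$ and $\gamma$ run through two lattices produces a Gabor system. Such a system can be a frame with a very well localized window, but the Balian--Low theorem rules out good localization when it is a Riesz basis; see \cite{Gro}. Following a proposal of Wilson, Daubechies, Jaffard and Journ\'e avoided this obstruction by pairing opposite frequencies.

\begin{theorem}[\cite{DJJ}]\label{th:DJJ}
Suppose that $g\in L^2(\R)$ has norm one and a real-valued Fourier transform. The functions
\[
T_ng \quad (n\in\Z),\qquad \tfrac1{\sqrt2}\,T_{n/2}\bigl(M_l+(-1)^{n+l}M_{-l}\bigr)g\quad (n\in\Z,\ l\in\N)
\]
form an orthonormal basis for $L^2(\R)$ precisely when $\{T_{n/2}M_lg\}_{n,l\in\Z}$ is a tight frame.
\end{theorem}

Bownik, Jakobsen, Lemvig and Okoudjou \cite{BJLO} extended this result to Gabor systems of redundancy $2^k$ in $L^2(\R^d)$, $0\le k\le d$, and to Bessel sequences and Riesz bases. Their main theorem is Theorem~\ref{th:main} below, and its bimodular case is Theorem~\ref{th:bimodular}. Their proof has three stages. The frame operators are compared through the autocorrelation functions of shift-invariant systems, which are evaluated by character sums. The norms of the Wilson functions are then computed from the Wexler--Raz orthogonality relations. Finally, the Riesz basis property is reduced to the tight case by passing to the canonical tight window, whose symmetry and separability have to be checked.

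The purpose of this paper is to replace all three stages by one identity. Let $Z$ be the Zak transform and let $\{\psi_i\}$ be the Wilson system. We show that
\begin{equation}\label{eq:key}
Z\psi_i=\sqrt m\,e_i\quad\text{for all $i$, where $\{e_i\}$ is an orthonormal basis}
\end{equation}
and $2^km$ is the usual Zak multiplier of the Gabor frame operator. No Bessel or frame hypothesis is needed for \eqref{eq:key}. For $k=1$ it amounts to the orthogonality of the two rows of a $2\times2$ matrix. It passes to tensor products without any estimates, and this gives every other $k$. The analytic input is limited to Fourier series and Fubini's theorem.

The ingredients have a history in dimension one. The Zak transform and the condition $m=1$ already appear in \cite{DJJ}. Pairing a point with its mirror image so as to obtain $2\times 2$ matrices is the folding device from the theory of local trigonometric bases \cite{AWW}. The closest precedents for our Lemma~\ref{le:fold} are the treatments of non-orthogonal univariate Wilson bases by Coifman and Meyer \cite{CM} and by Bittner \cite{Bit1,Bit2}, who obtains Riesz bounds and dual bases from Zak transforms and unfolding operators. Wilson and Gabor frame operators were compared in \cite{Aus,BGHF}. The multiplier formula for the Gabor frame operator is classical \cite[Section~8.3]{Gro}, and it is used in \cite{BJLO} to construct windows. The tensor structure of the Gabor system is also used there. Our contribution is to put the folding argument in the form \eqref{eq:key}, valid in every dimension and for every admissible window, and to derive the whole theorem of \cite{BJLO} from it.

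Section~\ref{sec:zak} recalls the Zak transform and draws the consequences of \eqref{eq:key}. Section~\ref{sec:bimodular} establishes \eqref{eq:key} for bimodular Wilson systems, and Section~\ref{sec:scale} does so for the general systems.

\section{Gabor systems and the Zak transform}\label{sec:zak}

We first fix the terminology. A countable family $\{f_i\}$ in $L^2(\R^d)$ is a \emph{frame} with bounds $0<a\le b$ if
\[
a\|f\|^2\le\sum_i|\ip{f}{f_i}|^2\le b\|f\|^2\qquad\text{for all }f\in L^2(\R^d).
\]
It is \emph{tight} if one can take $a=b$. It is a \emph{Bessel sequence} with bound $b$ if the upper inequality holds, and then its frame operator is $Sf=\sum_i\ip{f}{f_i}f_i$. The family is a \emph{Riesz sequence} with bounds $a,b$ if $a\sum|c_i|^2\le\|\sum c_if_i\|^2\le b\sum|c_i|^2$ for all finite sums, and a \emph{Riesz basis} if it is also complete. A Riesz basis is a frame with the same bounds, because taking adjoints preserves the norms of the synthesis operator and of its inverse.

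Let $Q=Q_d=[-\frac14,\frac34]^d\times[0,1]^d$. The first cube is centered at $(\frac14,\dots,\frac14)$ to accommodate a reflection used later. The Zak transform
\[
Zf(x,\omega)=\sum_{n\in\Z^d}f(x-n)e^{2\pi i\ip{n}{\omega}}
\]
is, for a.e.\ $x\in\R^d$, the Fourier series with coefficients $f(x-n)$. Hence $Z$ is a unitary map from $L^2(\R^d)$ onto $L^2(Q)$. The exponentials
\[
E_{\lambda,\gamma}(x,\omega)=e^{2\pi i(\ip{\gamma}{x}-\ip{\lambda}{\omega})},\qquad\lambda,\gamma\in\Z^d,
\]
form an orthonormal basis for $L^2(Q)$. Shifting the summation index gives
\begin{equation}\label{eq:cov}
Z(T_{\lambda+h/2}M_\gamma g)=(-1)^{\ip{\gamma}{h}}\,E_{\lambda,\gamma}\,Z(T_{h/2}g),\qquad\lambda,\gamma,h\in\Z^d.
\end{equation}

Let $G$ be a subgroup of $\Z^d/2\Z^d$ of order $2^k$, with its elements represented in $\{0,1\}^d$. To $g\in L^2(\R^d)$ we associate a Gabor system and a weight,
\begin{equation}\label{eq:weight}
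\cG(g,G)=\{T_{\lambda+h/2}M_\gamma g\}_{\lambda,\gamma\in\Z^d,\,h\in G},\qquad
m=2^{-k}\sum_{h\in G}|Z(T_{h/2}g)|^2\in L^1(Q).
\end{equation}

\begin{proposition}\label{pr:weight}
Let $\cW=\{\psi_i\}\subset L^2(\R^d)$ satisfy $Z\psi_i=\sqrt m\,e_i$, where $\{e_i\}$ is an orthonormal basis for $L^2(Q)$. Write $\cG=\cG(g,G)$. Then:
\begin{enumerate}[(i)]
\item $\cG$ has Bessel bound $2^kb$ $\iff$ $m\le b$ a.e.\ $\iff$ $\cW$ has Bessel bound $b$. In this case the frame operators satisfy $S_\cG=2^kS_\cW$.
\item $\cG$ is a frame with bounds $2^ka,\,2^kb$ $\iff$ $a\le m\le b$ a.e.\ $\iff$ $\cW$ is a Riesz basis with bounds $a,b$.
\item $\cG$ is a tight frame with bound $2^k$ $\iff$ $m=1$ a.e.\ $\iff$ $\cW$ is an orthonormal basis.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\in L^2(\R^d)$ satisfy $\int_Qm|Zf|^2<\infty$. Apply Parseval's identity to each function $Zf\cdot\overline{Z(T_{h/2}g)}$ in the basis $\{E_{\lambda,\gamma}\}$, using \eqref{eq:cov}, and to $\sqrt m\,Zf$ in the basis $\{e_i\}$. This gives
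\begin{equation}\label{eq:parseval}
2^{-k}\sum_{\phi\in\cG}|\ip{f}{\phi}|^2=\int_Qm\,|Zf|^2=\sum_i|\ip{f}{\psi_i}|^2.
\end{equation}
Since $m$ is integrable, $Zf$ may be the indicator function of any measurable subset of $Q$. So if either outer expression is always at most $b\|f\|^2$, then $m\le b$ a.e., and if it is always at least $a\|f\|^2$, then $m\ge a$ a.e. Conversely, if $m$ is bounded, then \eqref{eq:parseval} holds for every $f$. This proves (i), because a frame operator is determined by its quadratic form. It also proves (ii) with ``frame'' in place of ``Riesz basis''.

If $a\le m\le b$, then multiplication by $\sqrt m$ is invertible and maps $\{e_i\}$ to a Riesz basis with bounds $a,b$. As a Riesz basis is a frame with the same bounds, (ii) follows. Part (iii) is the case $a=b=1$.
\end{proof}

\section{Bimodular Wilson systems}\label{sec:bimodular}

In this section $G=\{0,(1,\dots,1)\}$, so $k=1$. We write $\half=(\frac12,\dots,\frac12)$ and $|\gamma|=\gamma_1+\dots+\gamma_d$. For $\lambda,\gamma\in\Z^d$ and $\varepsilon\in\{0,1\}$ put
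\begin{equation}\label{eq:psi}
\psi^g_{\lambda,\varepsilon,\gamma}=\kappa_\gamma\,T_{\lambda+\varepsilon\half}\bigl(M_\gamma+(-1)^{\varepsilon+|\gamma|}M_{-\gamma}\bigr)g,
\qquad \kappa_0=\tfrac12,\quad\kappa_\gamma=\tfrac1{\sqrt2}\ \ (\gamma\ne0).
\end{equation}
Thus $\psi^g_{\lambda,0,0}=T_\lambda g$ and $\psi^g_{\lambda,1,0}=0$. Let $N$ contain exactly one point from each pair $\{\gamma,-\gamma\}\subset\Z^d\setminus\{0\}$. The bimodular Wilson system is
\[
\cW(g)=\bigl\{\psi^g_{\lambda,\varepsilon,\gamma}:\ \lambda\in\Z^d,\ \varepsilon\in\{0,1\},\ \gamma\in N\cup\{0\},\ (\varepsilon,\gamma)\ne(1,0)\bigr\}.
\]

\begin{theorem}[{\cite[Theorem 3.1]{BJLO}}]\label{th:bimodular}
If $g\in L^2(\R^d)$ and $\hat g$ is real-valued, then statements (i)--(iii) of Proposition~\ref{pr:weight} hold for $\cW=\cW(g)$ with $k=1$.
\end{theorem}

For $d=1$, part (iii) gives Theorem~\ref{th:DJJ}. The proof uses the reflection
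\[
F^\sharp(x,\omega)=F(\half-x,\omega),
\]
which comes from a measure-preserving involution of $Q$. Every $F\in L^2(Q)$ has a unique decomposition $F=F_0+F_1$ with $F_\varepsilon^\sharp=(-1)^\varepsilon F_\varepsilon$, and the two parts are orthogonal.

\begin{lemma}\label{le:fold}
Let $p,q$ be measurable functions on $Q$ with $p^\sharp=\bar q$ and $|p|^2+|q|^2=2$. Then $UF=pF_0+qF_1$ defines a unitary operator on $L^2(Q)$.
\end{lemma}

\begin{proof}
We also have $q^\sharp=\bar p$, and therefore
\[
\begin{pmatrix}UF\\(UF)^\sharp\end{pmatrix}=\begin{pmatrix}p&q\\\bar q&-\bar p\end{pmatrix}\begin{pmatrix}F_0\\F_1\end{pmatrix}.
\]
The rows of this matrix are orthogonal and have length $\sqrt2$. Hence $|UF|^2+|(UF)^\sharp|^2=2(|F_0|^2+|F_1|^2)$ pointwise, and integration gives $\|UF\|=\|F\|$. Given $H\in L^2(Q)$, the functions $F_0=\frac12(\bar pH+qH^\sharp)$ and $F_1=\frac12(\bar qH-pH^\sharp)$ satisfy $F_\varepsilon^\sharp=(-1)^\varepsilon F_\varepsilon$ and $pF_0+qF_1=H$. So $U$ is onto.
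\end{proof}

By Proposition~\ref{pr:weight}, Theorem~\ref{th:bimodular} is a consequence of the next lemma.

\begin{lemma}\label{le:bimodular}
If $g\in L^2(\R^d)$ and $\hat g$ is real-valued, then $\cW(g)$ satisfies \eqref{eq:key} with the weight $m$ from \eqref{eq:weight}.
\end{lemma}

\begin{proof}
Put $u_\varepsilon(x,\omega)=Zg(x-\varepsilon\half,\omega)$, so that $m=\frac12(|u_0|^2+|u_1|^2)$. By \eqref{eq:cov},
\begin{equation}\label{eq:Zpsi}
Z\psi^g_{\lambda,\varepsilon,\gamma}=(-1)^{\varepsilon|\gamma|}\,u_\varepsilon\,\varphi_{\lambda,\varepsilon,\gamma},
\qquad\text{where}\quad
\varphi_{\lambda,\varepsilon,\gamma}=\kappa_\gamma\bigl(E_{\lambda,\gamma}+(-1)^{\varepsilon+|\gamma|}E_{\lambda,-\gamma}\bigr).
\end{equation}
Indexed as in $\cW(g)$, the functions $\varphi_{\lambda,\varepsilon,\gamma}$ form an orthonormal basis for $L^2(Q)$. Indeed, we have kept each $E_{\lambda,0}$ and replaced each pair $E_{\lambda,\pm\gamma}$ by its normalized sum and difference. Moreover, $E_{\lambda,\gamma}^\sharp=(-1)^{|\gamma|}E_{\lambda,-\gamma}$, so $\varphi_{\lambda,\varepsilon,\gamma}^\sharp=(-1)^\varepsilon\varphi_{\lambda,\varepsilon,\gamma}$.

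The hypothesis on $g$ says that $g(-x)=\overline{g(x)}$. Thus $Zg(-x,\omega)=\overline{Zg(x,\omega)}$, which gives $u_0^\sharp=\overline{u_1}$ and hence $m^\sharp=m$. Let $(p,q)=(u_0,u_1)/\sqrt m$ where $m>0$, and $(p,q)=(1,1)$ where $m=0$. Then Lemma~\ref{le:fold} applies, and $(u_0,u_1)=\sqrt m\,(p,q)$. Now \eqref{eq:Zpsi} reads
\[
Z\psi^g_{\lambda,\varepsilon,\gamma}=\sqrt m\cdot(-1)^{\varepsilon|\gamma|}\,U\varphi_{\lambda,\varepsilon,\gamma}.
\]
Since $U$ is unitary, the functions $(-1)^{\varepsilon|\gamma|}U\varphi_{\lambda,\varepsilon,\gamma}$ form an orthonormal basis.
\end{proof}

\section{Wilson systems of redundancy $2^k$}\label{sec:scale}

We now turn to the general systems of \cite{BJLO}, in which several blocks of frequency coordinates are reflected independently.

\begin{definition}
Let $S_1,\dots,S_k$ be disjoint nonempty subsets of $\{1,\dots,d\}$, and let $S_0$ be the complement of their union. Write $d_j$ for the size of $S_j$, and $x^{(j)}\in\R^{d_j}$ for the coordinates of $x$ in $S_j$. For $1\le j\le k$ let $\sigma^j\in\{0,1\}^d$ be the indicator vector of $S_j$. The subgroup $G\subset\Z^d/2\Z^d$ generated by $\sigma^1,\dots,\sigma^k$ is called \emph{separable}. A function $g\in L^2(\R^d)$ is \emph{separable with respect to $G$} if $g=g_0\otimes\dots\otimes g_k$, that is, $g(x)=\prod_jg_j(x^{(j)})$.
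\end{definition}

The set $S_0$ may be empty. In that case $g_0$ is a scalar, $Q_0$ is a point of mass one, and $Z$ is the identity on $L^2(\R^0)=\C$.

The group $G$ acts on $\Z^d$ by $R_\sigma\gamma=((-1)^{\sigma_1}\gamma_1,\dots,(-1)^{\sigma_d}\gamma_d)$. Let $N\subset\Z^d$ now denote a set meeting every orbit exactly once, and put $c_\gamma=2^{-k}(\#\operatorname{orbit}(\gamma))^{1/2}$. For $h=\sum_j\varepsilon_j\sigma^j\in G$, where $\varepsilon_j\in\{0,1\}$, let $I(h)=\sum_j\varepsilon_j\delta_{n_j}$. Here $n_j\in S_j$ is a fixed index and $\delta_{n_j}$ is the corresponding unit vector. The Wilson system $\cW(g,G)$ consists of the functions
\begin{equation}\label{eq:wilson}
\Psi_{\lambda,h,\gamma}=c_\gamma\,T_{\lambda+h/2}\sum_{\sigma\in G}(-1)^{\ip{I(h)+\gamma}{\sigma}}M_{R_\sigma\gamma}\,g,
\qquad\lambda\in\Z^d,\ h\in G,\ \gamma\in N.
\end{equation}
As in \cite{BJLO}, those that vanish identically are omitted.

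\begin{theorem}[{\cite[Theorem 4.5]{BJLO}}]\label{th:main}
Let $G$ be a separable group of order $2^k$. Suppose that $g\in L^2(\R^d)$ is separable with respect to $G$ and that $\hat g$ is real-valued. Then:
\begin{enumerate}[(i)]
\item $\cG(g,G)$ has Bessel bound $b$ if and only if $\cW(g,G)$ has Bessel bound $2^{-k}b$. In this case $S_\cG=2^kS_\cW$.
\item $\cG(g,G)$ is a frame with bounds $a,b$ if and only if $\cW(g,G)$ is a Riesz basis with bounds $2^{-k}a,\,2^{-k}b$.
\item $\cG(g,G)$ is a tight frame with bound $2^k$ if and only if $\cW(g,G)$ is an orthonormal basis.
\end{enumerate}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{BJLO} the Wilson bound in (i) is printed as $2^kb$. The identity $S_\cG=2^kS_\cW$ in the same statement shows that $2^{-k}b$ is meant.
\end{remark}

The theorem is trivial for $g=0$. For $g\ne0$ it follows from Proposition~\ref{pr:weight} and the next lemma.

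\begin{lemma}\label{le:general}
Under the assumptions of Theorem~\ref{th:main}, and if $g\neq0$, the system $\cW(g,G)$ satisfies \eqref{eq:key} with the weight $m$ from \eqref{eq:weight}.
\end{lemma}

\begin{proof}
By Fubini's theorem each $g_j$ is a nonzero element of $L^2(\R^{d_j})$. We first arrange that $\hat g_1,\dots,\hat g_k$ are real-valued. The nonzero elementary tensor $\hat g=\bigotimes_j\hat g_j$ equals its complex conjugate, so $\overline{\hat g_j}=\zeta_j^2\,\hat g_j$ for some constants $\zeta_j$ of modulus one. Then $\zeta_j\hat g_j$ is real-valued. We replace $g_j$ by $\zeta_jg_j$ for $j\ge1$ and absorb the compensating constant in $g_0$.

Let $h=\sum_j\varepsilon_j\sigma^j$ and $\sigma=\sum_js_j\sigma^j$. Then $R_\sigma$ multiplies the block $\gamma^{(j)}$ by $(-1)^{s_j}$ for $j\ge1$, and
\[
(-1)^{\ip{I(h)+\gamma}{\sigma}}=\prod_{j=1}^k(-1)^{s_j(\varepsilon_j+|\gamma^{(j)}|)},\qquad c_\gamma=\prod_{j=1}^k\kappa_{\gamma^{(j)}}.
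\]
The sum in \eqref{eq:wilson} therefore splits into a product of the two-term sums \eqref{eq:psi}:
\begin{equation}\label{eq:tensor}
\Psi_{\lambda,h,\gamma}=\bigl(T_{\lambda^{(0)}}M_{\gamma^{(0)}}g_0\bigr)\otimes\bigotimes_{j=1}^k\psi^{g_j}_{\lambda^{(j)},\varepsilon_j,\gamma^{(j)}}.
\end{equation}
For $j\ge1$ the $j$-th factor is a translate of $g_j$ times a trigonometric polynomial, and it vanishes identically just when $(\varepsilon_j,\gamma^{(j)})=(1,0)$. Replacing $\gamma^{(j)}$ by $-\gamma^{(j)}$ changes it at most by a sign, so the choice of $N$ affects only signs. Thus, up to signs, $\cW(g,G)$ is the tensor product of the systems
\[
\{T_\lambda M_\gamma g_0\}_{\lambda,\gamma\in\Z^{d_0}},\quad\cW(g_1),\quad\dots,\quad\cW(g_k).
\]

Each of these satisfies \eqref{eq:key}. For the first, write $Zg_0=|Zg_0|\,\theta$ with $|\theta|=1$. By \eqref{eq:cov} we may take the weight $m_0=|Zg_0|^2$ and the orthonormal basis $\{\theta E_{\lambda,\gamma}\}$. For the others, Lemma~\ref{le:bimodular} applies, with weights $m_j=\frac12\bigl(|Zg_j|^2+|Z(T_{\half}g_j)|^2\bigr)$.

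Finally, $Q_d=\prod_jQ_{d_j}$ after reordering the coordinates, and $Z(\bigotimes_jf_j)=\bigotimes_jZf_j$. A tensor product of orthonormal bases is an orthonormal basis, and it remains one after changes of sign. Hence $\cW(g,G)$ satisfies \eqref{eq:key} with the weight
\[
m_0\otimes\dots\otimes m_k=2^{-k}\sum_{h\in G}|Z(T_{h/2}g)|^2=m.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{th:main}. It also identifies the optimal Riesz bounds of $\cW(g,G)$ as the essential infimum and supremum of $m$.

It was noted in \cite{BJLO} that a Wilson frame is automatically a Riesz basis. Since \eqref{eq:key} holds without any frame hypothesis, we obtain the dual statement as well.

\begin{corollary}
Let $g\ne0$ satisfy the assumptions of Theorem~\ref{th:main}. If $\cW(g,G)$ is a Riesz sequence, then it is a Riesz basis. In particular, an orthonormal Wilson system is complete.
\end{corollary}

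\begin{proof}
By \eqref{eq:key}, the Riesz inequalities say that $a\|F\|^2\le\int_Qm|F|^2\le b\|F\|^2$ for all $F$ in the linear span of $\{e_i\}$. Fatou's lemma extends the upper inequality to $L^2(Q)$, so $m\le b$. The lower inequality then extends by continuity, so $m\ge a$. Now apply Proposition~\ref{pr:weight}(ii).
\end{proof}

Each block $S_1,\dots,S_k$ contributes one reflection of order two, and this is the source of the redundancy $2^k$. The argument does not address Gr\"ochenig's question \cite{Gro} about Wilson bases arising from Gabor frames of redundancy $3$; see \cite{BO} for work on that problem.

\end{document}
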